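# A coefficient proof of Hague's criterion for maximal Frobenius splittings of the diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hague gave three representation-theoretic conditions equivalent to the existence of a Frobenius splitting of $G/B\times G/B$ that maximally compatibly splits the diagonal. We prove his theorem, for every semisimple group and every prime, by reading off one coefficient of a polynomial. The same method gives an explicit splitting in type $G_2$ for every odd prime, extending his result for $p\ge 11$.

## 1. Statements and previous work

Let $G$ be a semisimple group over an algebraically closed field $k$ of characteristic $p>0$. Let $B$ be a Borel subgroup, with positive roots $\beta_1,\dots,\beta_N$ and half-sum $\rho$. Let $U^-$ be the opposite maximal unipotent subgroup. Put
$$X=G/B,\qquad \gamma=2(p-1)\rho,\qquad n=(p-1)N.$$
Fix a Chevalley basis. For $\mathbf i\in\mathbb N^N$, let $|\mathbf i|=\sum i_j$, and define in the hyperalgebra $\operatorname{Dist}(U^-)$
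$$F^{(\mathbf i)}=F_{\beta_1}^{(i_1)}\cdots F_{\beta_N}^{(i_N)},\qquad F_0=F^{(p-1,\dots,p-1)}.$$
All modules are rational. Both $G$ and $\operatorname{Dist}(G)$ act diagonally on tensor products.

For a dominant weight $\lambda$, let $V(\lambda)$ be the Weyl module, with highest weight vector $v_\lambda$. The part of PBW degree less than $n$ is the $B$-submodule
$$V_{<n}(\lambda)=\operatorname{Dist}_{\le n-1}(G)\,v_\lambda=\operatorname{span}\{F^{(\mathbf i)}v_\lambda:|\mathbf i|<n\}.$$
Set
$$M(\lambda)=\big(V(\lambda)/V_{<n}(\lambda)\big)\otimes\chi_\gamma,$$
where $\chi_\gamma$ is the one-dimensional $B$-module of weight $\gamma$. We write $[m]\in M(\lambda)$ for the class of $m\in V(\lambda)$. Thus $b[m]=\gamma(b)[bm]$ for $b\in B$.

Abbreviate $V=V(\gamma)$ and $v=v_\gamma$. Let $S\subset V\otimes V$ be the $G$-submodule generated by $V_{<n}(\gamma)\otimes v$. By definition, this is the part of degree less than $n$ in Hague's *induced PBW filtration*.

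Frobenius splittings of a smooth variety $Z$ are identified with certain sections of $\omega_Z^{1-p}$. A splitting *maximally compatibly splits* a smooth subvariety of codimension $d$ if it vanishes along it to order at least $(p-1)d$. The equivalent formulation in terms of ideals is [LT, Lemma 2.12].

**Theorem A** (Hague [H1, Theorem 3.4]). *The following are equivalent.*

1. *$X\times X$ has a Frobenius splitting that maximally compatibly splits the diagonal.*
2. *$(F_0\otimes 1)\,F_0\,(v\otimes v)\notin S$.*
3. *There are a $G$-module $W$ and a $B$-homomorphism $f:M(\gamma)\to W$ such that $F_0\,f[F_0v]\neq0$.*
4. *There are a $G$-module $W$, a dominant weight $\nu$ with $\gamma-\nu$ dominant, and a $B$-homomorphism $h:M(\nu)\to W$ such that*
$$F_0\big(v_{\gamma-\nu}\otimes h[F_0v_\nu]\big)\ne0\quad\text{in }V(\gamma-\nu)\otimes W.$$

*If these conditions hold, then:*

- *(a) Wahl's conjecture holds for $G/P$, for every parabolic subgroup $P$;*
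- *(b) the tangent bundle of $X$ is Frobenius split;*
- *(c) $X$ has a Frobenius splitting that maximally compatibly splits the point $eB$.*

Hague writes condition (2) as $(f_0\#F_0).v^a_{\gamma,\gamma}\neq0$. This is the same condition. In his notation $A\#C$ acts as $(A\otimes1)\Delta(C)$, and $f_0$ is the degree $n$ symbol of $F_0$, so his element is the class modulo $S$ of the vector in (2).

Wahl's conjecture for $Y=G/P$ says that the Gaussian map
$$H^0\big(Y\times Y,\ \mathcal I_\Delta\otimes(L_1\boxtimes L_2)\big)\longrightarrow H^0(Y,\ \Omega_Y\otimes L_1\otimes L_2)$$
is surjective for all ample line bundles $L_1,L_2$.

**Theorem B.** *If $G$ has type $G_2$ and $p$ is odd, the conditions of Theorem A hold.*

### Previous results

Kumar [Ku] proved Wahl's conjecture in characteristic zero. Lakshmibai, Mehta and Parameswaran [LMP] showed that (1) implies it in odd characteristic, and Lauritzen and Thomsen [LT] removed the restriction on $p$. Condition (1) is known in type $A$ [LT] and type $C$ [T].

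Hague proved Theorem B for $p\ge11$ [H1, Theorem 4.5], using Theorem A and Gornitsky's monomial bases. He also reports an unpublished direct construction in type $G_2$ by Thomsen. I have not seen that construction and do not know which primes it covers.

The only earlier proof of Theorem A that I know is Hague's. It uses:

- a Hopf pairing and dual Verma modules, to interpret the dual filtration geometrically;
- a lemma from [Ku] identifying that filtration with induced modules, followed by Frobenius reciprocity;
- the norm-form identity $(F_0\otimes1)\Delta F_0=F_0\otimes F_0$ and the centrality of $F_0$;
- a filtered comultiplication $V(\gamma)\to V(\gamma-\nu)\otimes V(\nu)$;
- a proposition of [H2], for (c).

### What is new

The proof below needs none of these five ingredients. We use coordinates $(x,y)$ in which the diagonal is $x=0$. In such coordinates, the vectors in (2), (3) and (4) are exactly the coefficients tested by the Mehta–Ramanathan criterion. A single formula, (3.2), produces the splitting from the data in (4). The implications from (1) to (a) and (b) predate Hague's theorem, and we quote them as he does.

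Our proof of Theorem B is an explicit product of five factors, and it does not use monomial bases. To my knowledge, the cases $p=3,5,7$ have not appeared in print.

Some of the underlying ideas are known. Our coordinates are a local form of the standard isomorphism $G\times^BX\cong X\times X$. The one-factor version of expansion (3.1), which we use for (c), appears in [H2]. Testing a splitting by a leading monomial is a variant of the residual normal crossing method of [LMP] and [LT].

## 2. Standard facts

The first two facts are basic properties of hyperalgebras and Weyl modules; see [J, II.1–II.2].

**The big cell.** The map
$$u:\mathbb A^N\to U^-,\qquad u(x)=\exp(x_1F_{\beta_1})\cdots\exp(x_NF_{\beta_N}),$$
is an isomorphism of varieties, and $U^-$ is an open subset of $X$. Here $\exp$ denotes the usual parametrization of a root subgroup. On every $G$-module,
$$u(x)\,m=\sum_{\mathbf i}x^{\mathbf i}F^{(\mathbf i)}m. \tag{2.1}$$
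The $F^{(\mathbf j)}$ span $\operatorname{Dist}(U^-)$, and $\operatorname{Dist}(G)=\operatorname{Dist}(U^-)\operatorname{Dist}(B)$. Since $V_{<n}(\gamma)\otimes v$ is $B$-stable, it follows that
$$S=\operatorname{span}\big\{F^{(\mathbf j)}(F^{(\mathbf i)}v\otimes v):\ |\mathbf i|<n,\ \mathbf j\in\mathbb N^N\big\}. \tag{2.2}$$

**Sections.** Sections of $\omega_X^{1-p}$ are the regular functions on $G$ satisfying $\sigma(gb)=\gamma(b)\sigma(g)$. The Weyl module $V$ is by definition dual to this space, with $v$ given by evaluation at the identity. So these sections are the functions $g\mapsto\ell(gv)$ for $\ell\in V^*$.

Likewise, sections of $\omega_{X\times X}^{1-p}$ are the regular functions on $G\times G$ satisfying
$$\sigma(gb,g'b')=\gamma(b)\gamma(b')\,\sigma(g,g'). \tag{2.3}$$
By the Künneth formula, they are exactly the functions
$$\sigma_\ell(g,g')=\ell(gv\otimes g'v),\qquad \ell\in(V\otimes V)^*.$$

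**The coefficient test** ([MR, Proposition 6]; see also [LT, Remark 2.10]). *Let $Z$ be a smooth irreducible projective variety containing $\mathbb A^d$ as an open subset, with coordinates $z_1,\dots,z_d$. A section of $\omega_Z^{1-p}$ is a nonzero scalar multiple of a Frobenius splitting if and only if $(z_1\cdots z_d)^{p-1}$ has nonzero coefficient in its restriction to $\mathbb A^d$.*

Any trivialization of $\omega_Z^{1-p}$ on $\mathbb A^d$ may be used here, because the units on $\mathbb A^d$ are constant. We say that such a section *splits*.

The order of vanishing along a smooth irreducible subvariety can be computed on any open set meeting that subvariety.

## 3. Proof of Theorem A

Give the open set $U^-\times U^-\subset X\times X$ the coordinates
$$(x,y)\longmapsto\big(u(y)u(x),\ u(y)\big),\qquad x,y\in\mathbb A^N.$$
The diagonal is $x=0$. Thus a section vanishes to order at least $n$ along the diagonal exactly when all its monomials have degree at least $n$ in $x$. Write $x^{p-1}$ for $(x_1\cdots x_N)^{p-1}$, and similarly for $y$.

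**(1) ⇔ (2).** By (2.1), the section $\sigma_\ell$ is the polynomial
$$\ell\big(u(y)(u(x)v\otimes v)\big)=\sum_{\mathbf i,\mathbf j}\ell\big(F^{(\mathbf j)}(F^{(\mathbf i)}v\otimes v)\big)\,x^{\mathbf i}y^{\mathbf j}. \tag{3.1}$$
By (2.2), it vanishes to order at least $n$ along the diagonal if and only if $\ell(S)=0$.

The coefficient test may be applied in any coordinates on $U^-\times U^-$. In the coordinates $(x,y)\mapsto(u(x)u(y),u(y))$, the section is
$$\ell\big((u(x)\otimes1)\,u(y)\,(v\otimes v)\big).$$
Hence it splits if and only if $\ell\big((F_0\otimes1)F_0(v\otimes v)\big)\ne0$. A linear form $\ell$ with both properties exists if and only if (2) holds.

**(1) ⇒ (3).** Let $\sigma_\ell$ be a splitting as in (1). Then $\ell(S)=0$, while the coefficient of $x^{p-1}y^{p-1}$ in (3.1) is nonzero. Therefore $F_0(F_0v\otimes v)\notin S$. This is (3) for
$$W=(V\otimes V)/S,\qquad f[m]=m\otimes v+S.$$
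The map $f$ is well defined by the definition of $S$. It is $B$-equivariant because $bv=\gamma(b)v$.

**(3) ⇒ (4).** Take $\nu=\gamma$.

**(4) ⇒ (1).** Choose a linear form $\ell$ on $V(\gamma-\nu)\otimes W$ that is nonzero on the vector in (4). Define a regular function on $G\times G$ by
$$\sigma(g,g')=\ell\Big(g\,v_{\gamma-\nu}\ \otimes\ g'\,h\big[g'^{-1}g\,v_\nu\big]\Big). \tag{3.2}$$
Replacing $g$ by $gb$ multiplies $\sigma$ by $(\gamma-\nu)(b)\,\nu(b)=\gamma(b)$. Replacing $g'$ by $g'b$ also multiplies it by $\gamma(b)$, since $b\,h[b^{-1}m]=\gamma(b)h[m]$. So $\sigma$ is a section of $\omega_{X\times X}^{1-p}$, by (2.3).

At $(g,g')=(u(y)u(x),u(y))$ we have
$$\sigma=\ell\Big(u(y)\big(u(x)v_{\gamma-\nu}\otimes h[u(x)v_\nu]\big)\Big),
\qquad
h[u(x)v_\nu]=\sum_{|\mathbf i|\ge n}x^{\mathbf i}\,h[F^{(\mathbf i)}v_\nu].$$
Hence $\sigma$ vanishes to order at least $n$ along the diagonal. The monomial $x^{p-1}$ has degree exactly $n$, so only the constant term of $u(x)v_{\gamma-\nu}$ contributes to it. The coefficient of $x^{p-1}y^{p-1}$ in $\sigma$ is therefore
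$$\ell\Big(F_0\big(v_{\gamma-\nu}\otimes h[F_0v_\nu]\big)\Big)\neq0.$$
Thus $\sigma$ splits, and the four conditions are equivalent.

**Consequence (c).** Condition (3) forces $F_0v\notin V_{<n}(\gamma)$. Choose $\ell\in V^*$ that kills $V_{<n}(\gamma)$ but not $F_0v$. On the big cell, the section $g\mapsto\ell(gv)$ equals
$$\sum_{|\mathbf i|\ge n}\ell(F^{(\mathbf i)}v)\,x^{\mathbf i}.$$
It vanishes to order at least $n$ at $eB$, and it splits by the coefficient test.

**Consequences (a) and (b).** As in [H1], these follow from (1) by published results. Suppose that $Y$ is smooth and projective and that the diagonal of $Y\times Y$ is maximally compatibly split. Then, for any $p$:

- the tangent bundle of $Y$ is Frobenius split [LT, Remark 2.13];
- the Gaussian map is surjective whenever $L_i=L\otimes M_i$, with $L$ very ample and $M_1,M_2$ globally generated [LT, Theorem 6.1].

The first statement gives (b).

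For (a), let $Y=G/P$ with $P\supset B$. The projection $\pi:X\times X\to Y\times Y$ is smooth and proper, satisfies $\pi_*\mathcal O=\mathcal O$, and maps diagonal onto diagonal. Under these hypotheses the induced splitting of $Y\times Y$ again has maximal multiplicity along the diagonal [LT, Proposition 2.14]. Every ample line bundle on $G/P$ is the product of the minimal ample one, which is very ample, and a globally generated one. So the second statement gives (a). ∎

## 4. Proof of Theorem B

Here $N=6$. We construct a section $s$ of $\omega_{X\times X}^{-1}$ that vanishes to order at least $6$ along the diagonal, and we show that $s^{p-1}$ splits.

### The seven-dimensional module

Let $\alpha$ be the short simple root and $\beta$ the long one. The fundamental weights are $\omega_1=2\alpha+\beta$ and $\omega_2=3\alpha+2\beta$. The module $V(\omega_1)$ has a basis $e_1,\dots,e_7$ of weights
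$$2\alpha+\beta,\quad \alpha+\beta,\quad \alpha,\quad 0,\quad -\alpha,\quad -\alpha-\beta,\quad -2\alpha-\beta.$$
Over $\mathbb Z$, the simple lowering operators act by
$$F_\alpha:\ e_1\mapsto e_2,\ \ e_3\mapsto e_4,\ \ e_4\mapsto2e_5,\ \ e_6\mapsto e_7,
\qquad F_\beta:\ e_2\mapsto e_3,\ \ e_5\mapsto e_6,$$
and kill the remaining basis vectors.

The group $G$ preserves the quadratic form
$$q(w)=w_1w_7-w_2w_6+w_3w_5-w_4^2.$$
Indeed, in characteristic zero the module is orthogonal, and up to a scalar $q$ is the only quadratic form of weight zero killed by $F_\alpha$ and $F_\beta$. Invariance persists on reduction modulo $p$. Write $\langle w,w'\rangle=q(w+w')-q(w)-q(w')$.

### The section

The plane $\Pi$ spanned by $e_1,e_2$ is $B$-stable, and $q$ vanishes on it. For $g\in G$, define vectors in $g\Pi$ by
$$a=ge_1,\qquad A_i=(ge_1)_i\,ge_2-(ge_2)_i\,ge_1.$$
Thus $A_i$ is the contraction of $g(e_1\wedge e_2)$ with the $i$-th coordinate function. Replacing $g$ by $gb$ multiplies $a$ by $\omega_1(b)$ and each $A_i$ by $\omega_2(b)$.

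Use primes for the same vectors attached to $g'$, and let $a_i$ be the $i$-th coordinate of $a$. Put
$$s(g,g')=a_6\;a_7'\;q(a'-a)\;q(A_2'-A_2)\;\langle A_1'-A_1,\ A_6'-A_6\rangle. \tag{4.1}$$
Since $q$ vanishes on $g\Pi$ and on $g'\Pi$, we also have
$$s=-a_6\,a_7'\,\langle a,a'\rangle\,\langle A_2,A_2'\rangle\,\big(\langle A_1,A_6'\rangle+\langle A_6,A_1'\rangle\big).$$
This expression transforms by the character $2\omega_1+2\omega_2=2\rho$ in each of $g$ and $g'$. So $s$ is a section of $\omega_{X\times X}^{-1}$. Each of the last three factors of (4.1) vanishes to order at least $2$ along the diagonal of $U^-\times U^-$, so $s$ vanishes there to order at least $6$.

### Coordinates

Choose the signs of the Chevalley basis so that
$$\exp(rF_\alpha)\,F_\beta\,\exp(-rF_\alpha)=\sum_{i=0}^3r^iF_{\beta+i\alpha}.$$
The left side sends $e_2$ to $e_3+re_4+r^2e_5$, and it sends $e_1$ to $-r(e_3+re_4+r^2e_5)$. Comparing powers of $r$ gives the action of each $F_{\beta+i\alpha}$ on $e_1$ and $e_2$. Also $F_{3\alpha+2\beta}\,e_1=\pm e_6$, because $\omega_1$ pairs to $1$ with the coroot of $3\alpha+2\beta$.

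Write $g\in U^-$ uniquely as $g=m\exp(rF_\alpha)$, where
$$m=\Big(\prod_{i=0}^3\exp(t_iF_{\beta+i\alpha})\Big)\exp(t_4F_{3\alpha+2\beta}).$$
Let $\xi=me_1$ and $\eta=me_2$. The entry $z=\xi_6$ is $\pm t_4$ plus a polynomial in $t_0,\dots,t_3$. Hence $r,t_0,t_1,t_2,t_3,z$ are coordinates on $U^-$. With $c=t_0t_2-t_1^2$, we have
$$\begin{aligned}
\xi&=(1,\ 0,\ -t_1,\ -t_2,\ -t_3,\ z,\ t_2^2-t_1t_3),\\
\eta&=(0,\ 1,\ t_0,\ t_1,\ t_2,\ c,\ z+t_0t_3-t_1t_2).
\end{aligned}$$
For weight reasons, entries $3,4,5$ come only from the linear term $\sum t_iF_{\beta+i\alpha}$ of $m$, whose action was just computed. The entries $\xi_7,\eta_6,\eta_7$ are then forced by $q(\xi)=q(\eta)=\langle\xi,\eta\rangle=0$.

Since $ge_1=\xi+r\eta$ and $ge_2=\eta$, we get
$$a=\xi+r\eta,\qquad A_1=\eta,\qquad A_2=-\xi,\qquad A_6=z\eta-c\,\xi.$$

### The coefficient

Write the coordinates of $g'\in U^-$ as $r+\dot r$, $t_i+\dot t_i$, $z+\dot z$. For a polynomial function $\phi$ of $g$, let $\dot\phi$ be the part of $\phi(g')-\phi(g)$ that is linear in the dotted variables. By (4.1), the part of $s$ of degree $6$ in the dotted variables is
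$$s_6=a_6\,a_7\;q(\dot a)\;q(\dot\xi)\;\langle\dot\eta,\dot A_6\rangle.$$
Differentiating $q(\eta)=0$ and $\langle\xi,\eta\rangle=0$ gives $\langle\dot\eta,\eta\rangle=0$ and
$$\vartheta:=\langle\dot\xi,\eta\rangle=-\langle\xi,\dot\eta\rangle=-\dot z-t_2\dot t_1+2t_1\dot t_2-t_0\dot t_3.$$
We use $\vartheta$ in place of $\dot z$ as the sixth dotted coordinate. This change preserves the degree in the dotted variables.

Order monomials lexicographically, with
$$\dot r>\dot t_0>\dot t_1>\dot t_2>t_3>t_2>t_1>t_0>r>z>\dot t_3>\vartheta.$$
Using $\dot a=\dot\xi+r\dot\eta+\dot r\eta$ and $\dot A_6=z\dot\eta-c\dot\xi+\dot z\eta-\dot c\,\xi$, we obtain the five factors of $s_6$ and their leading terms.

| Factor | Value | Leading term |
|---|---|---|
| $a_6$ | $z+r(t_0t_2-t_1^2)$ | $r\,t_0t_2$ |
| $a_7$ | $t_2^2-t_1t_3+r(z+t_0t_3-t_1t_2)$ | $-t_1t_3$ |
| $q(\dot a)$ | $\dot r\,\vartheta+q(\dot\xi+r\dot\eta)$ | $\dot r\,\vartheta$ |
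| $q(\dot\xi)$ | $\dot t_1\dot t_3-\dot t_2^{\,2}$ | $\dot t_1\dot t_3$ |
| $\langle\dot\eta,\dot A_6\rangle$ | $2z(\dot t_0\dot t_2-\dot t_1^{\,2})+c(\dot t_0\dot t_3-\dot t_1\dot t_2)+\vartheta(t_2\dot t_0-2t_1\dot t_1+t_0\dot t_2)$ | $2z\,\dot t_0\dot t_2$ |

Since $p$ is odd, the leading term of $s_6$ is $-2$ times the product of all twelve coordinates. The part of $s^{p-1}$ of degree $6(p-1)$ in the dotted variables is $s_6^{p-1}$. Hence the $(p-1)$-st power of the product of the coordinates occurs in $s^{p-1}$ with coefficient $(-2)^{p-1}=1$.

By the coefficient test, $s^{p-1}$ splits. It vanishes to order at least $6(p-1)=n$ along the diagonal, so condition (1) holds. ∎

The factor $2$ in the last row is the only place where we use that $p$ is odd. We make no claim about whether (1) holds for $G_2$ when $p=2$.
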